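\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{rema}[theo]{Remark}
\newtheorem{defi}[theo]{Definition}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\newcommand{\Id}{\mathrm{Id}}

\begin{document}

\title[Hessian quotient equation]{A maximum principle proof of the Pogorelov type interior $C^2$ estimate for Hessian quotient equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Pogorelov type interior $C^2$ estimate of Lu and Tsai for convex solutions of $\frac{\sigma_n}{\sigma_k}(D^2u)=f(x,u)$, $1\leq k<n$. The proof applies the classical maximum principle once, using a bounded barrier obtained by averaging difference quotients of $u$ over many scales. The resulting bound holds on the whole section and does not depend on its diameter.
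\end{abstract}

\maketitle

\section{Introduction}

Convex solutions of the Monge-Amp\`ere equation satisfy a pure interior $C^2$ estimate in dimension two, by the work of Heinz \cite{H}, but not in higher dimensions. What survives in every dimension is the estimate of Pogorelov \cite{P} for solutions that are constant on the boundary. Chou and Wang \cite{CW} extended it to the Hessian equation $\sigma_k(D^2u)=f$, where $\sigma_k$ denotes the $k$-th elementary symmetric function of the eigenvalues.

The corresponding estimate for the quotient $\frac{\sigma_n}{\sigma_k}$ is due to Lu and Tsai \cite{LT}. Our aim is to prove their theorem by an elementary pointwise argument. We keep their setting.

\begin{defi}
For a convex function $u$ normalized by $u(0)=0$ and $Du(0)=0$, the section of height $h>0$ is the set $\Sigma_h=\{u<h\}$.
\end{defi}

The notation $u\in C^4(\overline{\Sigma}_2)$ includes this normalization, together with the assumptions that $\Sigma_2$ is bounded and $u=2$ on $\partial\Sigma_2$.

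\begin{theo}\label{main}
Suppose that $n\geq 2$, $1\leq k<n$, that $f\in C^{1,1}(\overline{\Sigma}_2\times\mathbb{R})$ is positive, and that $u\in C^4(\overline{\Sigma}_2)$ is convex and solves
\begin{equation}\label{eqn}
\frac{\sigma_n}{\sigma_k}(D^2u)=f(x,u).
\end{equation}
Put $M=1+\max_{\overline{\Sigma}_2}|Du|$. Then
\begin{equation}\label{estimate}
|D^2u(x)|\leq \exp\left(\frac{C}{2-u(x)}\right),\qquad x\in\Sigma_2,
\end{equation}
where $C$ depends only on $n$, $k$, $M$, $\min_{\overline{\Sigma}_2\times[0,2]}f$ and $\|f\|_{C^{1,1}(\overline{\Sigma}_2\times[0,2])}$. In particular, for $\tau=1/M$ we have $\overline{B}_\tau\subseteq\Sigma_1$ and
\begin{equation*}
\max_{\overline{B}_\tau}|D^2u|\leq e^C.
\end{equation*}
\end{theo}

\begin{rema}
The last assertion is \cite[Theorem 1.2]{LT}, where the constants may also depend on the diameter of $\Sigma_2$. Lu and Tsai deduce from it the regularity of $C^{1,\alpha}$ and $W^{2,p}$ viscosity solutions with sharp exponents. That deduction uses only the statement of the estimate, and we do not repeat it.
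\end{rema}

The obstacle to a pointwise proof is explained in \cite{LT}. Let $L$ be the linearized operator and $\lambda_1$ the largest eigenvalue of $D^2u$. Applying $L$ to the cutoff $2-u$ produces a negative term. For the Hessian equation it is absorbed by $L|Du|^2$, which grows with $\lambda_1$. For (\ref{eqn}), both $L|Du|^2$ and $L|x|^2$ can stay bounded as $\lambda_1\to\infty$.

Lu and Tsai therefore take another route, building on \cite{SY,Lu}. They first prove a Pogorelov type estimate for the Legendre transform of $u$, which makes the transformed equation uniformly elliptic. They then combine a Jacobi inequality for $\ln\lambda_1$ in the viscosity sense, the local maximum principle, and repeated integration by parts.

We supply the missing positive term directly, by a function that depends on $u$ nonlocally. With $e_1,\dots,e_n$ the standard basis, $\rho$ small and $N$ large, let
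\begin{equation}\label{psi}
\psi(x)=\frac{1}{nMN}\sum_{j=1}^n\int_{\rho e^{-N}}^{\rho}\frac{u(x+re_j)-u(x)}{r^2}\,dr.
\end{equation}
The gradient bound gives $|\psi|\leq 1$ for every $N$. On the other hand, we show that $L\psi\geq cN-C$ wherever $\lambda_1$ is large enough. The reason is that a translate of $u$ solves nearly the same concave equation as $u$. At a point where $\lambda_1$ is very large, concavity gives a strict gain, unless the translate has large second derivatives too. This cannot happen at most scales, since $\int u_{jj}\,dr\leq 2M$ along a segment in the direction $e_j$.

Once $\psi$ is available, the theorem follows from the maximum principle and a Jacobi inequality for $u_{\gamma\gamma}$ in a fixed direction $\gamma$. Both lemmas are proved below from elementary matrix identities. The argument needs no Legendre transform, no lower bound for $D^2u$, no differentiation of eigenvalues and no elliptic regularity theory.

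Several ideas are borrowed. The identity $\frac{\sigma_k}{\sigma_n}(A)=\sigma_{n-k}(A^{-1})$ is central in \cite{Lu,LT}. Lemma \ref{concavity} is a variant of the concavity inequality of Guan and Sroka \cite{GS}. Working with the reciprocal of the quotient gives an extra nonnegative term, which permits a short proof. The rank-one perturbation in Lemma \ref{gain} is in the spirit of the subsolution arguments of Trudinger \cite{T}, B.~Guan \cite{G} and Sz\'ekelyhidi \cite{Sz}. Comparing a solution of a concave equation with its translates is classical \cite{CC}, and spreading the comparison over many scales was suggested by the method of Ishii and Lions \cite{IL}. We have not seen the barrier (\ref{psi}) in earlier work.

\medskip

We also mention recent work on estimates without a boundary condition. For (\ref{eqn}), Lu \cite{Lu} proved that they hold when $k\geq n-2$ and fail when $k\leq n-3$. In the range $k\geq n-2$, Fung \cite{F} found a proof by doubling and Savin's small perturbation theorem, and Liu \cite{Liu} found a compactness proof, with constant $f$ if $k=n-2$. For $\frac{\sigma_k}{\sigma_l}$ with $k-l\leq 2$, see Li and Wu \cite{LW2}, Dong and Zhang \cite{DZ}, and Qiu and Yan \cite{QY}. Closest to our method are \cite{QY} and the work of Li and Wu on $\sigma_2$ \cite{LW1}, which also put a comparison function into a Pogorelov argument. There it is obtained by solving an auxiliary Dirichlet problem and must then be separated from $u$, whereas (\ref{psi}) is explicit. To our knowledge, \cite{LT} contains the only earlier proof of the estimate on sections for all $k$.

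\medskip

Section 2 computes the derivatives of the operator. Section 3 contains the Jacobi inequality and the strict gain from concavity. The barrier is estimated in Section 4, and Theorem \ref{main} is proved in Section 5.

\section{Preliminaries}

This section rewrites (\ref{eqn}) in terms of the inverse Hessian and fixes the notation.

\subsection{Hessian quotient operator}

Let $m=n-k$. For a positive definite symmetric matrix $A$, set
\begin{equation*}
S(A)=\frac{\sigma_k}{\sigma_n}(A)=\sigma_m(A^{-1}).
\end{equation*}
Define the symmetric matrix $a^{ij}=a^{ij}(A)$ and the quadratic form $S''$ by
\begin{equation*}
S(A+tX)=S(A)-t\sum_{i,j}a^{ij}X_{ij}+\frac{t^2}{2}S''[X,X]+O(t^3)
\end{equation*}
for symmetric $X$. Since $S$ is invariant under orthogonal conjugation, it suffices to compute these at diagonal matrices. Below, $I$ ranges over the $m$-element subsets of $\{1,\dots,n\}$, and $|\cdot|$ is the Hilbert-Schmidt norm of a matrix.

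\begin{lemm}\label{derivatives}
Let $A=\mathrm{diag}(\lambda_1,\dots,\lambda_n)>0$ and $T=A^{-1/2}XA^{-1/2}$. Put
\begin{equation*}
\mu_I=\prod_{i\in I}\lambda_i^{-1},\qquad T_I=(T_{ij})_{i,j\in I},\qquad R_I=(T_{ij})_{i\in I,\,j\notin I}.
\end{equation*}
Then
\begin{equation*}
a^{ij}=\frac{\delta_{ij}}{\lambda_i}\sum_{I\ni i}\mu_I,\qquad
S''[X,X]=\sum_I\mu_I\left(|T_I|^2+(\tr T_I)^2+2|R_I|^2\right).
\end{equation*}
\end{lemm}

\begin{proof}
We have $(A+tX)^{-1}=A^{-1/2}(\Id-tT+t^2T^2)A^{-1/2}+O(t^3)$, and $\sigma_m$ of a matrix is the sum of its principal $m\times m$ minors. As $A$ is diagonal,
\begin{equation*}
S(A+tX)=\sum_I\mu_I\det\left(\Id-tT_I+t^2(T^2)_I\right)+O(t^3).
\end{equation*}
Now $\det(\Id+Y)=1+\tr Y+\frac12\left((\tr Y)^2-\tr (Y^2)\right)+O(|Y|^3)$, and $\tr\left((T^2)_I\right)=|T_I|^2+|R_I|^2$. So the determinant in the sum equals
\begin{equation*}
1-t\tr T_I+\frac{t^2}{2}\left(|T_I|^2+(\tr T_I)^2+2|R_I|^2\right)+O(t^3).
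\end{equation*}
Since $\tr T_I=\sum_{i\in I}X_{ii}/\lambda_i$, both formulas follow.
\end{proof}

In particular, $S$ is convex on positive definite matrices. Since $S(A)=\sum_I\mu_I$, we also have
\begin{equation}\label{aii}
0<a^{ii}\leq\frac{S(A)}{\lambda_i},\qquad \sum_i a^{ii}\lambda_i=mS(A).
\end{equation}

\subsection{Linearized equation}

From now on, $u$ and $f$ are as in Theorem \ref{main}. The letters $c$ and $C$ denote positive constants that depend only on the quantities listed there.

Because $u$ is convex and $f>0$, equation (\ref{eqn}) forces $D^2u>0$ in $\Sigma_2$. It can be written as
\begin{equation}\label{eqn-S}
S(D^2u)=g,\qquad g(x)=\frac{1}{f(x,u(x))}.
\end{equation}
The left side shows that $g\in C^2(\Sigma_2)$. For every unit vector $\gamma$,
\begin{equation}\label{g}
c\leq g\leq C,\qquad |Dg|\leq C,\qquad g_{\gamma\gamma}\leq C(1+u_{\gamma\gamma}).
\end{equation}
For the last bound, let $\tilde f=1/f\in C^{1,1}$ and take difference quotients of $g_\gamma=D_x\tilde f(x,u)\cdot\gamma+\tilde f_u(x,u)u_\gamma$ in the direction $\gamma$.

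We use the linearized operator
\begin{equation*}
L\varphi=\sum_{i,j}a^{ij}(D^2u)\,\varphi_{ij}.
\end{equation*}
By (\ref{aii}), it is elliptic and
\begin{equation}\label{Lu}
Lu=mg\leq C.
\end{equation}

\section{Key lemmas}

Here we sharpen the convexity of $S$ in two ways. The first is infinitesimal and gives the Jacobi inequality. The second compares two different matrices and will give the barrier.

\subsection{Concavity inequality for Hessian quotient operator}

The vector $\gamma$ in the next lemma need not be an eigenvector.

\begin{lemm}\label{concavity}
For $A>0$, $X$ symmetric and $\gamma\neq 0$,
\begin{equation*}
S''[X,X]\geq\left(1+\frac1m\right)\frac{\sum_{i,j}a^{ij}(X\gamma)_i(X\gamma)_j}{\langle A\gamma,\gamma\rangle}.
\end{equation*}
\end{lemm}

\begin{proof}
Diagonalize $A$ and use the notation of Lemma \ref{derivatives}. For the unit vector $\omega=A^{1/2}\gamma/|A^{1/2}\gamma|$ we have $(X\gamma)_i^2=\langle A\gamma,\gamma\rangle\lambda_i(T\omega)_i^2$. Hence
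\begin{equation*}
\frac{\sum_{i}a^{ii}(X\gamma)_i^2}{\langle A\gamma,\gamma\rangle}=\sum_I\mu_I\sum_{i\in I}(T\omega)_i^2.
\end{equation*}

Fix $I$, and let $t_1,\dots,t_m$ be the eigenvalues of $T_I$, with $|t_1|$ largest. Split $\omega$ into its components $\omega'$ in $I$ and $\omega''$ outside $I$. Then
\begin{equation*}
\sum_{i\in I}(T\omega)_i^2=|T_I\omega'+R_I\omega''|^2\leq\left(|t_1||\omega'|+|R_I||\omega''|\right)^2\leq t_1^2+|R_I|^2.
\end{equation*}
Since $t_1=\tr T_I-t_2-\dots-t_m$, the Cauchy-Schwarz inequality gives $\frac1m t_1^2\leq(\tr T_I)^2+t_2^2+\dots+t_m^2$. Therefore
\begin{equation*}
\left(1+\frac1m\right)\left(t_1^2+|R_I|^2\right)\leq|T_I|^2+(\tr T_I)^2+2|R_I|^2.
\end{equation*}
Multiply by $\mu_I$ and sum over $I$.
\end{proof}

\subsection{Jacobi inequality}

We state it for a negative power of $u_{\gamma\gamma}$, so that no gradient term appears.

\begin{lemm}\label{Jacobi}
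Let $\gamma$ be a constant unit vector. At every point of $\Sigma_2$ where $u_{\gamma\gamma}\geq1$,
\begin{equation*}
L\left(u_{\gamma\gamma}^{-1/m}\right)\leq Cu_{\gamma\gamma}^{-1/m}.
\end{equation*}
\end{lemm}

\begin{proof}
Write $U=u_{\gamma\gamma}$ and $X=D^2u_\gamma$, so that $X\gamma=DU$. Differentiating (\ref{eqn-S}) twice in the direction $\gamma$ gives $LU=S''[X,X]-g_{\gamma\gamma}$. By Lemma \ref{concavity},
\begin{align*}
L\left(U^{-1/m}\right)&=\frac{U^{-1-1/m}}{m}\left(\Big(1+\frac1m\Big)\frac{\sum_{i,j}a^{ij}U_iU_j}{U}-LU\right)\\
&\leq\frac{U^{-1-1/m}}{m}\,g_{\gamma\gamma}.
\end{align*}
By (\ref{g}), $g_{\gamma\gamma}\leq CU$ where $U\geq1$.
\end{proof}

\subsection{Comparison inequality}

Convexity of $S$ says that
\begin{equation*}
\sum_{i,j} a^{ij}(A)(B-A)_{ij}\geq S(A)-S(B).
\end{equation*}
When $A$ has a large eigenvalue, we can do better.

\begin{lemm}\label{gain}
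Let $A,B>0$, let $\xi$ be a unit eigenvector of $A$ with eigenvalue $\lambda$, and let $\nu$ be any unit vector. Then
\begin{equation*}
\sum_{i,j}a^{ij}(A)(B-A)_{ij}\geq S(A)-S(B)+\frac{\theta\,\langle\xi,\nu\rangle^2}{1+\langle B\nu,\nu\rangle}-\frac{1+S(A)}{\sqrt\lambda},
\end{equation*}
where $\theta=c(n)\min\{1,S(B)\}$ and $0<c(n)\leq1$.
\end{lemm}

\begin{proof}
Let $s=\sqrt\lambda$ and $\tilde B=B+s\,\xi\otimes\xi$. By (\ref{aii}), $\sum_{i,j} a^{ij}(A)\xi_i\xi_j\leq S(A)/\lambda$. So the convexity of $S$, applied to $A$ and $\tilde B$, gives
\begin{equation}\label{gain-1}
\sum_{i,j}a^{ij}(A)(B-A)_{ij}\geq S(A)-S(\tilde B)-\frac{S(A)}{s}.
\end{equation}

It remains to bound $S(B)-S(\tilde B)$ from below. Choose coordinates in which $B^{-1}=\mathrm{diag}(\kappa_1,\dots,\kappa_n)$, and put $\alpha=\langle B^{-1}\xi,\xi\rangle=\sum_j\kappa_j\xi_j^2$. The Sherman-Morrison formula reads
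\begin{equation*}
\tilde B^{-1}=B^{-1}-\frac{B^{-1}\xi\otimes B^{-1}\xi}{\alpha+1/s}.
\end{equation*}
Minors, and hence $\sigma_m$, are affine along rank-one directions. Thus
\begin{equation}\label{gain-2}
S(B)-S(\tilde B)=\frac{1}{\alpha+1/s}\sum_jp_j\kappa_j^2\xi_j^2,\qquad p_j=\sigma_{m-1}(\kappa|j),
\end{equation}
where $(\kappa|j)$ is $\kappa$ with its $j$-th entry removed.

We claim that $(1+\kappa_j)p_j\geq\theta$. This is clear if $p_j\geq1$, which includes the case $m=1$. If $p_j<1$, Maclaurin's inequality gives $\sigma_m(\kappa|j)\leq C(n)p_j^{m/(m-1)}\leq C(n)p_j$. The claim then follows from $S(B)=\kappa_jp_j+\sigma_m(\kappa|j)$.

By the claim and the Cauchy-Schwarz inequality,
\begin{equation*}
\sum_jp_j\kappa_j^2\xi_j^2\geq\theta\sum_j\frac{\kappa_j^2\xi_j^2}{1+\kappa_j}\geq\theta\,\frac{\big(\sum_j\kappa_j\xi_j^2\big)^2}{\sum_j(1+\kappa_j)\xi_j^2}=\frac{\theta\alpha^2}{1+\alpha}.
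\end{equation*}
Since $\frac{\alpha^2}{\alpha+1/s}\geq\alpha-\frac1s$ and $\theta\leq1$, (\ref{gain-2}) yields
\begin{equation*}
S(B)-S(\tilde B)\geq\frac{\theta\alpha}{1+\alpha}-\frac1s.
\end{equation*}
Finally, $\langle\xi,\nu\rangle^2\leq\alpha\langle B\nu,\nu\rangle$ and $\langle\xi,\nu\rangle^2\leq1$, so
\begin{equation*}
\frac{\alpha}{1+\alpha}\geq\frac{\langle\xi,\nu\rangle^2}{1+\langle B\nu,\nu\rangle}.
\end{equation*}
Inserting the last two inequalities into (\ref{gain-1}) completes the proof.
\end{proof}

\section{The barrier}

We now integrate Lemma \ref{gain} over the scales in (\ref{psi}). Let $0<d\leq\frac12$, $N\geq1$ and $\rho=d/M$. Since $|Du|<M$ and $u=2$ on $\partial\Sigma_2$, every $x\in\overline{\Sigma}_{2-d}$ satisfies $\dist(x,\partial\Sigma_2)>\rho$. So (\ref{psi}) defines a $C^2$ function $\psi$ on a neighborhood of $\overline{\Sigma}_{2-d}$.

\begin{lemm}\label{barrier}
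We have $|\psi|\leq1$ in $\overline{\Sigma}_{2-d}$. At every point of $\Sigma_{2-d}$ where the largest eigenvalue $\lambda_1$ of $D^2u$ is at least $e^{2N}/\rho^2$,
\begin{equation*}
L\psi\geq cN-C.
\end{equation*}
The constants $c$ and $C$ do not depend on $d$ or $N$.
\end{lemm}

\begin{proof}
All integrals below are over $\rho e^{-N}\leq r\leq\rho$, so that $\int\frac{dr}{r}=N$. The first assertion follows from $|u(x+re_j)-u(x)|\leq Mr$.

Fix a point $x$ with $\lambda_1\geq e^{2N}/\rho^2$, and let $\xi$ be a unit eigenvector of $D^2u(x)$ for $\lambda_1$. Apply Lemma \ref{gain} with $A=D^2u(x)$, $B=D^2u(x+re_j)$ and $\nu=e_j$. By (\ref{eqn-S}) and (\ref{g}), we have $S(A)\leq C$, $\theta\geq c$ and $S(A)-S(B)\geq-Cr$. Moreover, $\lambda_1^{-1/2}\leq\rho e^{-N}\leq r$. Hence, at $x$,
\begin{equation*}
L\big(u(\cdot+re_j)-u\big)\geq\frac{c\,\xi_j^2}{1+u_{jj}(x+re_j)}-Cr.
\end{equation*}
Divide by $r^2$, integrate, and sum over $j$:
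\begin{equation}\label{barrier-1}
nMN\,L\psi(x)\geq c\sum_j\xi_j^2\int\frac{dr}{r^2\left(1+u_{jj}(x+re_j)\right)}-CN.
\end{equation}

Since $u_{jj}(x+re_j)=\frac{d}{dr}u_j(x+re_j)$, we have
\begin{equation*}
\int\left(1+u_{jj}(x+re_j)\right)dr\leq\rho+2M\leq3M.
\end{equation*}
The Cauchy-Schwarz inequality therefore gives
\begin{equation*}
N^2=\left(\int\frac{dr}{r}\right)^2\leq3M\int\frac{dr}{r^2\left(1+u_{jj}(x+re_j)\right)}.
\end{equation*}
As $\sum_j\xi_j^2=1$, the right side of (\ref{barrier-1}) is at least $cN^2-CN$. Dividing by $nMN$ gives the second assertion.
\end{proof}

\section{Proof of Theorem \ref{main}}

It remains to combine Lemmas \ref{Jacobi} and \ref{barrier} in one test function.

\begin{proof}
Fix $x_0\in\Sigma_2$ and a unit vector $\gamma$. Let $d=\frac14(2-u(x_0))\in(0,\frac12]$, so that $x_0\in\Sigma_{2-d}$. Let $\rho=d/M$, and let $\psi$ be as in Section 4, with $N\geq1$ to be chosen. On $\overline{\Sigma}_{2-d}$ consider
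\begin{equation*}
Q=2-2d-u+d\psi-2\left(\frac{\Lambda}{u_{\gamma\gamma}}\right)^{1/m},\qquad\Lambda=\frac{e^{2N}}{\rho^2}\geq 1.
\end{equation*}
We claim that $Q\leq0$ for a suitable $N$.

On $\partial\Sigma_{2-d}$ we have $u=2-d$ and $\psi\leq1$, so $Q<0$ there. Suppose that $Q$ has a positive maximum, necessarily at an interior point $\bar x$. Since $2-2d-u+d\psi<2$, the inequality $Q(\bar x)>0$ forces
\begin{equation*}
\lambda_1\geq u_{\gamma\gamma}>\Lambda\qquad\text{at }\bar x.
\end{equation*}
So Lemmas \ref{Jacobi} and \ref{barrier} both apply at $\bar x$. Together with (\ref{Lu}), they give
\begin{equation*}
0\geq LQ(\bar x)\geq-C+d(cN-C)-C\left(\frac{\Lambda}{u_{\gamma\gamma}}\right)^{1/m}\geq c_1dN-C_1,
\end{equation*}
where $c_1$ and $C_1$ do not depend on $d$ or $N$. This is impossible if we choose $N=(1+C_1/c_1)/d$, and the claim follows.

At $x_0$ we have $2-2d-u+d\psi\geq4d-2d-d=d$. Thus $Q(x_0)\leq0$ implies
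\begin{equation*}
u_{\gamma\gamma}(x_0)\leq\left(\frac2d\right)^m\Lambda=\frac{2^mM^2}{d^{m+2}}\,e^{2N}\leq e^{C/d}.
\end{equation*}
Since $\gamma$ is arbitrary, $D^2u>0$ and $4d=2-u(x_0)$, this proves (\ref{estimate}).

Finally, $u(0)=0$ and $|Du|<M$ imply $\overline{B}_{1/M}\subseteq\Sigma_1$. On $\Sigma_1$ the right side of (\ref{estimate}) is at most $e^C$, which gives the last assertion of the theorem.
\end{proof}

\end{document}
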